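\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Omod}{\mathscr{O}}
\newcommand{\Dmod}{\mathscr{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hmer}{\mathbb{H}_{\mathrm{mer}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{corollary}{Corollary}[subsection]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[subsection]
\newtheorem{example}{Example}[subsection]
\numberwithin{equation}{subsection}
\renewcommand\thesubsection{\arabic{subsection}}

\title[Filtrations on the Gauss-Manin system of a smoothing]{The Hodge and order filtrations on the Gauss-Manin system of a smoothing}
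\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Hodge filtration on the Gauss-Manin system of any smoothing of a positive-dimensional isolated singularity, and we extend the theorem of Varchenko and Scherk-Steenbrink to this setting. For complete intersections we compute the first graded pieces and the exact rate of growth of the order filtration. It is the filtration by the order of \(\partial_t\) if and only if the total space is smooth, which corrects a theorem of Blanco, and it is good if and only if the smoothing is \(\mu\)-minimal. We also remove the rationality assumption from Blanco's formula for Torrelli's \(b\)-function.
\end{abstract}

\maketitle

\subsection{Introduction}

The Gauss-Manin system \(G\) of an isolated hypersurface singularity is generated by the Brieskorn lattice \(H''\), and its Hodge filtration is \(F_kG = \partial_t^k H''\). By the theorem of Varchenko and Scherk-Steenbrink, these lattices and the \(V\)-filtration of \(G\) give the Hodge filtration of the Milnor fiber without resolving the singularity, see \cite{Pham79, Var81, SS85}.

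Blanco \cite{Bla25} attached a Gauss-Manin system to any smoothing \(f : (X,x) \to (\CC,0)\) of an isolated complete intersection singularity (ICIS) \((Z,x)\), by taking the direct image of the local cohomology module of \(X\). Its stalk \(G\) at the origin has a Hodge filtration \(F_\bullet\) and a larger, elementary one, the order-Ext filtration \(O_\bullet\). These are written \(F^H_\bullet\) and \(F_\bullet\) in \textit{loc.~cit.} The main theorem \cite[Thm.~1.1]{Bla25} identifies \(G\) with \(H'' \otimes_\CC \CC[\partial_t]\), where \(H'' = \omega_{X}/\dd f \wedge \dd\Omega_{X}^{n-1}\) is Greuel's lattice and \(n = \dim Z\). In particular, it asserts that
\begin{equation} \label{eq:claim}
O_kG = H'' + \partial_t H'' + \cdots + \partial_t^k H'' \qquad \textnormal{for all } k \geq 0.
\end{equation}
The Hodge filtration is computed there at level zero when \(X\) is Du Bois.

In this work we show that \eqref{eq:claim} holds only when \(X\) is smooth, and we prove a structure theorem valid for every smoothing. It gives the whole Hodge filtration, and it requires neither the complete intersection nor the Du Bois hypothesis. Write \(X^* = X \setminus \{x\}\) and let \(\Hmer(X^*, -)\) be hypercohomology with meromorphic singularities at \(x\), see Section~\ref{sec:punctured}. We index \(V\) so that \(t\partial_t - \alpha\) is nilpotent on \(\Gr_V^\alpha\).

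\begin{theorem} \label{thm:main}
Let \(f : (X,x) \to (\CC,0)\) be a smoothing of a reduced isolated singularity of pure dimension \(n > 0\). Then \(G\) is regular holonomic, and the following hold.
\begin{enumerate}
\item One has \(G \simeq \Hmer^n(X^*, \Omega_f^\bullet)\). If \(P_kG\) is the image of \(\Hmer^n(X^*, \Omega_f^{\geq n-k})\), then \(F_kG \subseteq O_kG \subseteq P_kG\), and the three filtrations coincide on \(V^{-1}G\).
\item For every \(k\),
\[
F_kG = \sum_{j \geq 0} \partial_t^j \big(O_{k-j}G \cap V^{-1}G\big).
\]
Moreover, there is a finite-dimensional subspace \(W \subseteq O_nG \cap V^{-1}G\) such that
\[
G = V^0G \oplus \big(W \otimes_\CC \CC[\partial_t]\big), \qquad F_kG = (O_kG \cap V^0G) \oplus \bigoplus_{j \geq 0} (W \cap O_{k-j}G) \otimes \partial_t^j.
\]
\item For \(-1 < \alpha \leq 0\) and \(\lambda = e^{-2\pi i \alpha}\), the Hodge filtration of the Milnor fiber is
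\[
F^{n-k} H^n(X_t, \CC)_\lambda = \Gr_V^\alpha O_kG = \Gr_V^\alpha P_kG.
\]
\end{enumerate}
\end{theorem}

For smooth \(X\), part (3) is the theorem of Varchenko and Scherk-Steenbrink. For an ICIS, the lattices \(O_0G, \dots, O_nG\) that enter these formulas can be described explicitly. Let \(T^1_f\) and \(T^1_X\) be the cokernels over \(\Omod_{X,x}\) of the Jacobian matrices of \((g, f)\) and of \(g\), where \(g = (g_1, \dots, g_r)\) is a regular sequence defining \(X\).

\begin{theorem} \label{thm:order}
Let \(f\) be a smoothing of an ICIS of dimension \(n > 0\). Then \(O_0G = H''\), one has \(O_kG = P_kG\) for \(k < n\), and for \(1 \leq k \leq n\)
\[
\Gr_k^O G \simeq \omega_X \otimes \Sym^k T^1_f, \qquad \frac{O_kG}{O_{k-1}G + \partial_t O_{k-1}G} \simeq \omega_X \otimes \Sym^k T^1_X.
\]
In particular, the codimension of \(H'' + \partial_t H''\) in \(O_1G\) is the Tjurina number \(\tau(X,x)\), and \eqref{eq:claim} holds if and only if \(X\) is smooth.
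\end{theorem}

Thus \(T^1_X\) obstructs the reduction of the pole order made in the proof of \cite[Prop.~11.1]{Bla25}. The lattice \(H''\) need not even generate \(G\), see Example~\ref{ex:hyp}. The range \(k \leq n\) in the first isomorphism is sharp in every dimension, see Example~\ref{ex:quadrics}. At level zero we obtain \cite[Prop.~1.1]{Bla25} together with its converse.

\begin{corollary} \label{cor:dubois}
For any smoothing of a positive-dimensional ICIS, \(F_0G = H'' \cap V^{-1}G\). This lattice equals \(H''\) if and only if \(X\) is Du Bois.
\end{corollary}

For \(k > n\) we have no general formula for \(\Gr_k^OG\), but we determine how fast \(O_kG\) grows. Let \(\kappa(t)\) be an arc inducing \(f\) in the base of the semiuniversal deformation of \((Z,x)\). Its distance to the discriminant is comparable to \(|t|^\rho\) for a rational number \(\rho \geq 1\). As in \cite[\S 4]{Bla25}, the smoothing is called \(\mu\)-minimal if \(\mu(X,x)\) is as small as possible.

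\begin{theorem} \label{thm:growth}
Let \(f\) be a smoothing of a positive-dimensional ICIS. Then \(\rho\) is the smallest rational number \(\sigma\) for which there is a constant \(C\) with
\[
O_kG \subseteq V^{-\sigma k - C}G \qquad \textnormal{for all } k \geq 0.
\]
The order filtration is a good filtration if and only if \(f\) is \(\mu\)-minimal.
\end{theorem}

Our last result concerns the polynomial \(\widehat{b}_{\delta,f}(s)\) of Torrelli \cite{Tor09}. It extends a theorem of Malgrange \cite{Mal75}, and it is stated in \cite[Thm.~1.2]{Bla25} for \(X\) with rational singularities.

\begin{proposition} \label{prop:bfunction}
For any smoothing of a positive-dimensional ICIS, \(\widehat{b}_{\delta,f}(s)\) is the minimal polynomial of \(-\partial_t t\) on \(\widetilde{H}''/t\widetilde{H}''\), where \(\widetilde{H}'' = \sum_{k \geq 0} (t\partial_t)^k H'' \subseteq G\).
\end{proposition}

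The model for Theorem~\ref{thm:main} is Saito's formula \cite[\S 3.2]{Sai88}, which recovers the Hodge filtration of a Hodge module from its restriction to \(t \neq 0\). That formula does not apply to \(G\): the map \(f\) is not proper, and already \(H''\) has full rank. What is needed is that intersection with \(V^{-1}\) commutes with passing to cohomology. We deduce this from a depth estimate, using duality in the way Kebekus and Schnell \cite{KS21} do to extend differential forms. The Hodge and order filtrations on local cohomology itself are compared in \cite{MP22, CDO26}. The mixed Hodge structure on the Milnor fiber of a smoothing is due to Steenbrink \cite{Ste83}; see \cite{FL24, DOR26} for recent results on ICIS, and \cite{DP26} for \(b\)-functions on singular spaces.

Sections~\ref{sec:GM} and \ref{sec:punctured} set up the Gauss-Manin system and its description on \(X^*\). The depth estimate is in Section~\ref{sec:vanishing}, and Theorem~\ref{thm:main} follows in Section~\ref{sec:hodge}. The remaining sections deal with ICIS. We prove Theorem~\ref{thm:order} in Section~\ref{sec:order}, give examples in Section~\ref{sec:periods}, and prove Theorem~\ref{thm:growth} and Proposition~\ref{prop:bfunction} in Sections~\ref{sec:growth} and \ref{sec:bfunc}.

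\subsection{The Gauss-Manin system} \label{sec:GM}

Let \((Z,x)\) be a reduced germ of pure dimension \(n > 0\) whose only singular point is \(x\). A smoothing is a flat germ \(f : (X,x) \to (\CC,0)\) with special fiber \(Z\) and smooth nearby fibers \(X_t\). Then \(X^*\) is a manifold on which \(f\) is a submersion. Embed \(X\) with codimension \(r\) in a manifold \(U\) of dimension \(d = n + r + 1\), and extend \(f\) to \(U\).

All sheaves will be replaced by their stalks at \(x\). We write \((R, \mm)\) for \(\Omod_{U,x}\), \(I\) for the ideal of \(X\), and \(\Omega^p\), \(\Dmod\) for the forms and differential operators on \(U\). A module is \emph{supported at \(x\)} if each element is killed by a power of \(\mm\). For a \(\Dmod\)-module \(N\), the complex \(\DR N = \Omega^{d+\bullet} \otimes N\) sits in degrees \(-d, \dots, 0\). A filtration of \(N\) induces the filtration \((F_k \DR N)^p = \Omega^{d+p} \otimes F_{k+p}N\). We use Kashiwara's equivalence in the following form: on \(\Dmod\)-modules supported at \(x\), one has \(H^p\DR = 0\) for \(p \neq 0\), and \(H^0\DR\) is an equivalence with the category of vector spaces.

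The module \(M = H^r_I(R)\) underlies a mixed Hodge module. Its Hodge filtration satisfies
\[
F_kM \subseteq O_kM := \{ m \in M \ |\ I^{k+1} m = 0 \} = \mathrm{Ext}^r_R(R/I^{k+1}, R),
\]
with equality at smooth points of \(X\), see \cite{MP22}. Hence \(O_kM/F_kM\) is supported at \(x\). Let \(B = M \otimes_\CC \CC[\partial_t]\) be the direct image of \(M\) by the graph embedding. For a vector field \(\xi\) on \(U\),
\begin{equation} \label{eq:action}
\xi (m \partial_t^j) = (\xi m) \partial_t^j - (\xi f) m \partial_t^{j+1}, \qquad t (m \partial_t^j) = f m \partial_t^j - j m \partial_t^{j-1}.
\end{equation}
Put \(F_kB = \bigoplus_j F_{k-j}M\,\partial_t^j\) and \(O_kB = \bigoplus_j O_{k-j}M\,\partial_t^j\), and define
\[
K = \DR B, \qquad G = H^0(K).
\]
The lattices \(F_kG\) and \(O_kG\) are the images of \(\Omega^d \otimes F_kB\) and \(\Omega^d \otimes O_kB\). The sheaf version of \(K\) resolves \(f^{-1}\Omod_\CC[n]\) on \(X^*\). By the conic structure of \(Z\), the module \(G\) is therefore the stalk at \(0\) of the sheaf \(\mathscr{H}^0\mathscr{G}_f^\bullet\) of \cite[\S\S 3, 5]{Bla25}. The filtrations are those of \cite[\S 6]{Bla25}, indexed so that they start at \(k = 0\).

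These objects depend only on \(f\). Indeed, \(B\) is the local cohomology of \(U \times \CC\) along the graph of \(f|_X\), with its Hodge and order filtrations, so the extension of \(f\) plays no role. Replacing \(U\) by \(U \times \CC_y\) tensors \(K\) with \(\partial_y : \CC[\partial_y] \to \CC[\partial_y]\), which is filtered quasi-isomorphic to \(\CC\). Any two embeddings become isomorphic after such steps.

Let \(c_X \in \Omega^r \otimes O_0M\) be the fundamental class of \(X\) \cite{Bar78}, and let \(\Omega_f^\bullet\) be the complex of relative K\"ahler forms. The map \(\eta \mapsto \eta \wedge \dd f \wedge c_X\) is a morphism of complexes
\begin{equation} \label{eq:fundamental}
\Omega_f^\bullet[n] \longrightarrow K
\end{equation}
sending \(\Omega_f^{\geq n-k}[n]\) to \(O_kK\). On \(X^*\), where \(f\) and the equations of \(X\) are part of a coordinate system, \(\Gr^OK\) is a Koszul complex and \(\Omega_f^{n-k}[k] \to \Gr_k^OK\) is a quasi-isomorphism. So the cone of this \(R\)-linear map has cohomology of finite length, for every \(k \geq 0\).

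\begin{lemma} \label{lemma:finite}
Each \(O_kG\) is a finite \(\CC\{t\}\)-module, and \(O_kG/O_0G\) has finite dimension.
\end{lemma}
\begin{proof}
For \(k \geq 1\), the space \(\Gr_k^OG\) is a quotient of \(H^0(\Gr_k^OK)\), which has finite length. Both \(\Omega_f^{n+1}\) and the cokernel of \(\Omega_f^n \to O_0K^0\) have finite length. Hence the image of \(H^n(\Omega_f^\bullet)\) has finite codimension in \(O_0G\). Finally, \(H^n(\Omega_f^\bullet)\) is finite over \(\CC\{t\}\) by \cite[2.1.1]{BG80}.
\end{proof}

\subsection{The punctured total space} \label{sec:punctured}

The complexes that we consider are bounded differential graded modules \(L\) over \(\Omega^\bullet\). The Leibniz rule extends their differential to any localization. Given coordinates \(z_1, \dots, z_d\) centered at \(x\), let \(\Hmer^i(X^*, L)\) be the cohomology of the total complex of
\[
\bigoplus_i L[z_i^{-1}] \longrightarrow \bigoplus_{i<j} L[(z_iz_j)^{-1}] \longrightarrow \cdots,
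\]
and let \(H^i_\mm(L)\) be that of the augmented complex \(L \to \bigoplus_i L[z_i^{-1}] \to \cdots\). Both commute with direct limits and have the usual long exact sequences. If the differential of \(L\) is \(R\)-linear, then \(H^i_\mm(L)\) is ordinary local cohomology. There are an exact sequence and a spectral sequence
\begin{gather}
H^0_\mm(L) \longrightarrow H^0(L) \longrightarrow \Hmer^0(X^*, L) \longrightarrow H^1_\mm(L), \label{eq:les} \\
E_1^{p,q} = H^q_\mm(L^p) \Longrightarrow H^{p+q}_\mm(L). \label{eq:ss}
\end{gather}
A morphism is a \emph{quasi-isomorphism off \(x\)} if it becomes a quasi-isomorphism after inverting any nonempty product of coordinates. It then induces isomorphisms on \(\Hmer\), so \eqref{eq:les} gives the following.

\begin{lemma} \label{lemma:injective}
Let \(L \to L'\) be a quasi-isomorphism off \(x\). If \(H^0_\mm(L) = 0\), then the composition \(H^0(L) \to H^0(L') \to \Hmer^0(X^*, L')\) is injective.
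\end{lemma}

\begin{proposition} \label{prop:punctured}
One has \(H^0_\mm(M) = H^1_\mm(M) = 0\) and \(G \simeq \Hmer^n(X^*, \Omega_f^\bullet)\). Under this isomorphism,
\[
P_kG = \ker\big(G \longrightarrow \Hmer^0(X^*, K/O_kK)\big) \supseteq O_kG.
\]
\end{proposition}
\begin{proof}
In the spectral sequence \(H^p_\mm H^q_I(R) \Rightarrow H^{p+q}_\mm(R)\), the rows \(q < r\) vanish. So \(H^p_\mm(M)\) embeds in \(H^{p+r}_\mm(R)\) for \(p = 0, 1\), and this is zero because \(r + 1 < d\).

The \(q\)-th row of \eqref{eq:ss} for \(K\) is \(\DR H^q_\mm(B)\). Kashiwara's equivalence gives \(H^q_\mm(K) = H^0\DR H^q_\mm(B)\). This vanishes for \(q = 0, 1\), since \(B\) is a direct sum of copies of \(M\) as an \(R\)-module. Thus \(G \simeq \Hmer^0(X^*, K)\). By the discussion after \eqref{eq:fundamental}, the maps \(\Omega_f^{\geq n-k}[n] \to O_kK\) and \(\Omega_f^\bullet[n] \to K\) are quasi-isomorphisms off \(x\). This gives the isomorphism, and it shows that \(P_kG\) is the image of \(\Hmer^0(X^*, O_kK)\).
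\end{proof}

\subsection{\texorpdfstring{\(V\)}{V}-filtration and depth} \label{sec:vanishing}

Let \(V^\bullet B\) be the Kashiwara-Malgrange filtration along \(t = 0\), and put \(V^\alpha K = \DR V^\alpha B\). Since \(f\) is a submersion on \(X^*\), the module \(B/V^0B\) is supported at \(x\). We need the following properties of mixed Hodge modules, see \cite[\S\S 3.2, 5.1]{Sai88} and \cite[\S 2]{Sai90}. Shifts of \(F\) are ignored in (c) and (d).
\begin{enumerate}
\item[(a)] The map \(t : F_kV^\alpha B \to F_kV^{\alpha+1}B\) is bijective for \(\alpha > -1\).
\item[(b)] One has \(F_kB = \sum_{j \geq 0} \partial_t^j F_{k-j}V^{-1}B\).
\item[(c)] For \(-1 \leq \alpha \leq 0\), the filtered module \((\Gr_V^\alpha B, F)\) is a direct summand of one underlying a mixed Hodge module on \(U\). The map \(t : (\Gr_V^{-1}B, F) \to (\Gr_V^0B, F)\) is strict, and its cokernel underlies a mixed Hodge module.
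\item[(d)] If \(N\) underlies a mixed Hodge module, then \(\mathbf{R}\mathrm{Hom}_R(\Gr^F_k \DR N, \Omega^d[d])\) is isomorphic to a graded piece of the de Rham complex of the dual module, see \cite[\S 2.4]{Sai88} and \cite[\S 4]{KS21}.
\end{enumerate}
The complex in (d) has no cohomology in positive degrees. By local duality,
\begin{equation} \label{eq:depth}
H^i_\mm(\Gr_k^F \DR N) = 0 \qquad \textnormal{for } i < 0 \textnormal{ and all } k.
\end{equation}
This property passes to filtered direct summands and to strict extensions. For \(V^\alpha B\) it improves by one degree.

\begin{proposition} \label{prop:vanishing}
For \(-1 \leq \alpha \leq 0\) and all \(k\), one has \(H^0_\mm(\Gr_k^F V^\alpha K) = 0\). Consequently, \(H^0_\mm(V^\alpha K/F_kV^\alpha K) = 0\).
\end{proposition}
\begin{proof}
An element of \(M\) killed by \(f\) vanishes on \(X^*\), so it is zero by Proposition~\ref{prop:punctured}. By \eqref{eq:action}, \(t\) is injective on \(B\).

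We claim that \(t : V^\alpha B \to V^\alpha B\) is strict for \(F\). For \(\alpha > -1\) this is (a). For \(\alpha = -1\), let \(b \in V^{-1}B\) with \(tb \in F_kB\). By (c), there is \(b' \in F_kV^{-1}B\) with \(t(b - b') \in F_kV^{>0}B = tF_kV^{>-1}B\). Since \(t\) is injective, \(b \in F_kB\). Hence, giving \(Q = V^\alpha B/tV^\alpha B\) the quotient filtration, we have exact sequences
\[
0 \longrightarrow \Gr_k^F V^\alpha K \xrightarrow{\ t\ } \Gr_k^F V^\alpha K \longrightarrow \Gr_k^F \DR Q \longrightarrow 0.
\]

The filtration \(V\) is finite on \(Q\). Its graded pieces are the \(\Gr_V^\beta B\) with \(\alpha \leq \beta < \alpha + 1\), together with the cokernel in (c) when \(\alpha = -1\). For \(\beta > 0\), one has \((\Gr_V^\beta B, F) \simeq (\Gr_V^{\beta-1}B, F)\) by (a). Therefore \(Q\) satisfies \eqref{eq:depth}, and \(t\) is injective on \(H^0_\mm(\Gr_k^F V^\alpha K)\).

On the other hand, \(t - f\) lowers \(F\) by one, by \eqref{eq:action}. So \(t\) acts on \(\Gr_k^F V^\alpha K\) as multiplication by \(f \in \mm\), which is locally nilpotent on local cohomology. An injective, locally nilpotent operator can only act on the zero module. The second assertion follows by taking extensions and a direct limit.
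\end{proof}

\subsection{The Hodge filtration} \label{sec:hodge}

Denote by \(G^\alpha\) and \(G^\alpha_k\) the images in \(G\) of \(\Omega^d \otimes V^\alpha B\) and \(\Omega^d \otimes F_kV^\alpha B\).

\begin{proposition} \label{prop:intersection}
For \(-1 \leq \alpha \leq 0\) and all \(k\),
\[
G_k^\alpha = F_kG \cap G^\alpha = O_kG \cap G^\alpha = P_kG \cap G^\alpha.
\]
\end{proposition}
\begin{proof}
Each term is contained in the next. The kernel and cokernel of
\[
V^\alpha K/F_kV^\alpha K \longrightarrow K/O_kK
\]
are supported at \(x\), because \(O_kK/F_kK\) and \(K/V^0K\) are. By Proposition~\ref{prop:vanishing} and Lemma~\ref{lemma:injective}, the map
\[
H^0(V^\alpha K/F_kV^\alpha K) \longrightarrow \Hmer^0(X^*, K/O_kK)
\]
is injective. Lift an element of \(P_kG \cap G^\alpha\) to \(H^0(V^\alpha K)\). Its image on the right vanishes by Proposition~\ref{prop:punctured}. So its image on the left vanishes, and the lift comes from \(H^0(F_kV^\alpha K)\).
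\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since \(P_nG = G\), Proposition~\ref{prop:intersection} gives \(G^{-1} \subseteq O_nG\). By Lemma~\ref{lemma:finite}, \(G^{-1}\) is finite over \(\CC\{t\}\). From \(V^{-1-j}B = \sum_{i \leq j} \partial_t^i V^{-1}B\) we see that every \(G^\alpha\) is finite and that \(G^{-1}\) generates \(G\). As \(G^{-1}\) is stable under \(t\partial_t\), the module \(G\) is regular holonomic. The other axioms of the \(V\)-filtration pass from \(V^\bullet B\) to \(G^\bullet\). Hence \(G^\alpha = V^\alpha G\), and (1) follows from Propositions~\ref{prop:punctured} and \ref{prop:intersection}.

By (b), \(F_kG = \sum_j \partial_t^j G^{-1}_{k-j}\), which is the first formula in (2). Choose a basis of the finite-dimensional space \(V^{-1}G/V^0G\) adapted to the filtration induced by \(O\), and lift it compatibly. The span \(W\) of the lifts satisfies
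\[
O_kG \cap V^{-1}G = (O_kG \cap V^0G) \oplus (W \cap O_kG).
\]
The map \(\partial_t : \Gr_V^\alpha G \to \Gr_V^{\alpha-1}G\) is bijective for \(\alpha \neq 0\). So \(\partial_t^j\) maps \(W\) isomorphically onto a complement of \(V^{-j}G\) in \(V^{-j-1}G\), which gives the decomposition of \(G\). That of \(F_kG\) follows by induction on \(k\), since \(F_kG = (O_kG \cap V^{-1}G) + \partial_tF_{k-1}G\) and \(\partial_t(O_{k-1}G \cap V^0G) \subseteq O_kG \cap V^{-1}G\).

For \(\alpha \leq 0\), Kashiwara's equivalence gives \(H^{-1}(K/V^\alpha K) = 0\). Hence \(H^0(V^\alpha K) = V^\alpha G\) and
\begin{equation} \label{eq:graded}
\Gr_V^\alpha G = H^0\DR \Gr_V^\alpha B, \qquad \alpha \leq 0.
\end{equation}
The module \(N = \bigoplus_{-1 < \alpha \leq 0} \Gr_V^\alpha B\) depends only on the restriction of \(M\) to \(f \neq 0\). Up to a Tate twist, it therefore underlies the nearby cycles of the constant Hodge module on \(X \setminus Z\). Let \(i\) be the inclusion of \(x\). The mixed Hodge structure on \(H^n(X_t, \CC) = H^0\DR N\) is that of \(H = \mathscr{H}^0i^*N\), and \(i_*H\) is the largest quotient of \(N\) supported at \(x\), see \cite{Sai90}.

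The surjection \(N \to i_*H\) is strict, being a morphism of mixed Hodge modules. The Hodge filtration of \(H = H^0\DR(i_*H)\) is the image of \(\Omega^d \otimes F_\bullet(i_*H)\), so it is also the image of \(\Omega^d \otimes F_\bullet N\). At smooth points of \(Z\) one has \(F_k\DR N \simeq \Omega_Z^{\geq n-k}[n]\), so our \(F_k\) corresponds to \(F^{n-k}\). Thus \(F^{n-k}H^n(X_t, \CC)_\lambda\) is the image of \(G_k^\alpha\) in \(\Gr_V^\alpha G\), and (3) follows from Proposition~\ref{prop:intersection}.
\end{proof}

\subsection{The order filtration of an ICIS} \label{sec:order}

From now on \((Z,x)\) is an ICIS, and \(I\) is generated by a regular sequence \(g_1, \dots, g_r\). For a multi-index \(\beta\), put
\[
\delta_\beta = \beta!\,[g_1^{-\beta_1-1} \cdots g_r^{-\beta_r-1}] \in M, \qquad \delta = \delta_0.
\]
Then \(c_X = \dd g_1 \wedge \cdots \wedge \dd g_r \otimes \delta\) and \(\omega_X = \Omega^d \otimes O_0M\). Writing \(\xi_0^j\xi^\beta\) for the symbol of \(\delta_\beta \partial_t^j\), we have \(\Gr^OB = \Omod_X[\xi_0, \dots, \xi_r]\). The differential of \(\Gr^OK\) is the wedge product with \(-(\xi_0\,\dd f + \sum_i \xi_i\,\dd g_i)\). So, up to the free rank one factor \(\omega_X\), the complex \(\Gr_k^OK\) is
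\begin{equation} \label{eq:koszul}
\Lambda^kE \longrightarrow \cdots \longrightarrow E \otimes \Sym^{k-1}E' \longrightarrow \Sym^kE',
\end{equation}
where \(E = \Omod_X^d \to E' = \Omod_X^{r+1}\) is the Jacobian matrix of \((g, f)\). In particular, \(H^0(\Gr_k^OK) = \omega_X \otimes \Sym^kT^1_f\).

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The maximal minors of the Jacobian matrix generate an \(\mm\)-primary ideal of the Cohen-Macaulay ring \(\Omod_X\). Its grade \(n + 1 = d - (r+1) + 1\) is the largest possible. By \cite[Thm.~A2.10]{Eis95}, the complexes \(\mathscr{C}^k\) of the Eagon-Northcott family are then acyclic for \(1 \leq k \leq n+1\). The part of \(\mathscr{C}^k\) in homological degrees at most \(k\) is \eqref{eq:koszul}. Hence \(H^{-1}(\Gr_k^OK) = 0\), and \(H^0(O_{k-1}K) \to H^0(O_kK)\) is injective, for \(2 \leq k \leq n+1\).

For \(k = 1\), the exactness of the Buchsbaum-Rim complex \(\mathscr{C}^1\) says that \(H^{-1}(\Gr_1^OK) = \Omega^{n-1} \wedge \dd f \wedge c_X\). The connecting map to \(H^0(O_0K) = \omega_X\) sends \(\eta \wedge \dd f \wedge c_X\) to \(\dd\eta \wedge \dd f \wedge c_X\). So the image of \(\omega_X\) in \(H^0(O_1K)\) is \(H''\).

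The complex \(O_kK\) lives in degrees \(-k, \dots, 0\). Its terms are iterated extensions of free \(\Omod_X\)-modules, so \(H^q_\mm\) vanishes on them for \(q \leq n\). By \eqref{eq:ss},
\[
H^i_\mm(O_kK) = 0 \qquad \textnormal{for } i \leq n - k.
\]
For \(k < n\), this and \eqref{eq:les} give \(O_kG = P_kG\). For \(k = n\), the inclusion \(O_nK \to K\) is a quasi-isomorphism off \(x\), so \(H^0(O_nK) \to G\) is injective by Lemma~\ref{lemma:injective}. Altogether,
\[
H'' \hookrightarrow H^0(O_1K) \hookrightarrow \cdots \hookrightarrow H^0(O_nK) \hookrightarrow G.
\]
Thus \(O_0G = H''\) and \(\Gr_k^OG = H^0(\Gr_k^OK)\) for \(1 \leq k \leq n\), which is the first isomorphism. The operator \(\partial_t\) induces multiplication by \(\xi_0\), and \(T^1_f/\Omod_X\xi_0 = T^1_X\). This gives the second one. If \(X\) is singular, then \(T^1_X \neq 0\) and \eqref{eq:claim} fails for \(k = 1\). If \(X\) is smooth, we may take \(U = X\), and \eqref{eq:claim} is the definition.
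\end{proof}

Let \(\pi : \widetilde{X} \to X\) be a resolution. The image of \(\Omega_X^{n+1}\) in \(\omega_X\) lies in \(\pi_*\omega_{\widetilde{X}}\), which is the lowest Hodge piece of the intersection complex contained in \(M\), see \cite{KS21}. For a Hodge module with strict support not contained in \(t = 0\), the lowest Hodge piece lies in \(V^{>-1}\), see \cite[\S 3.2]{Sai88}. Therefore
\begin{equation} \label{eq:kahler}
\Omega^{n+1} \wedge c_X \subseteq \Omega^d \otimes F_0V^{>-1}B.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:dubois}]
The formula follows from Theorems~\ref{thm:main} and \ref{thm:order}. By \eqref{eq:kahler}, the kernel of \(\omega_X \to H''\) lies in \(\Omega^d \otimes F_0M\). Hence \(H''/F_0G \simeq O_0M/F_0M\), which vanishes if and only if \(X\) is Du Bois, by \cite[Thm.~C]{MP22}.
\end{proof}

\subsection{Period integrals} \label{sec:periods}

For an ICIS, \(\DR M\) is the Verdier dual of \(\CC_X[n+1]\). Vanishing cycles commute with duality, so \eqref{eq:graded} gives \(\dim \Gr_V^{-1}G = \dim H^n(X_t, \CC)_1\). Using the isomorphisms induced by \(t\) and \(\partial_t\), we get
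\begin{equation} \label{eq:dimension}
\dim \Gr_V^\alpha G = \dim H^n(X_t, \CC)_{\exp(-2\pi i\alpha)} \qquad \textnormal{for all } \alpha.
\end{equation}

Consider the flat map \(\Phi = (g, f) : U \to \CC^r \times \CC\), with coordinates \((u, t)\) on the target, and put \(A = \CC\{u, t\}\). Its Gauss-Manin system is \(G_\Phi = H^0(K_\Phi)\), where
\[
K_\Phi = \Big(\Omega^{d+\bullet}[\partial_{u_1}, \dots, \partial_{u_r}, \partial_t],\ \dd - \sum_i \partial_{u_i}\dd g_i \wedge {} - \partial_t\,\dd f \wedge {} \Big)
\]
and \(A\) acts as in \eqref{eq:action}. The terms of \(K_\Phi\) are flat over \(A\), being filtered by free \(R\)-modules. Top local cohomology commutes with base change, so
\begin{equation} \label{eq:basechange}
K_\Phi/(u)K_\Phi = K, \qquad K_\Phi/(u, t)K_\Phi = \DR H^{r+1}_{(g,f)}(R),
\end{equation}
where \(\partial_u^\beta\) corresponds to \(\delta_\beta\). Thus \(G = G_\Phi/(u)G_\Phi\), and \(O_kG\) is spanned by the classes of \(\partial_u^\beta\partial_t^j\eta\) with \(\eta \in \Omega^d\) and \(|\beta| + j \leq k\).

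We use the following results of Greuel \cite{Gre75}, see also \cite[Ch.~8]{Loo84}. The module \(\Omega^d/\dd g_1 \wedge \cdots \wedge \dd g_r \wedge \dd f \wedge \dd\Omega^{n-1}\) is finite over \(A\), and hence so is its image \(H_\Phi\) in \(G_\Phi\). The Gelfand-Leray forms \(\eta/\dd\Phi\) of a set of generators span the \(n\)-th cohomology of all smooth fibers near \(0\). After inverting the equation of the discriminant, \(H_\Phi\) and \(G_\Phi\) both become the meromorphic Gauss-Manin connection, which is regular. Its solutions are the periods
\[
I_\eta(u, t) = \int_{\gamma(u,t)} \frac{\eta}{\dd\Phi}
\]
over flat families of cycles. In particular, \(\gamma\) defines a map on \(G\) that is linear over \(\CC\{t\}\langle\partial_t\rangle\) and sends the class of \(\partial_u^\beta\partial_t^j\eta\) to \((\partial_u^\beta\partial_t^jI_\eta)(0, t)\). The periods of an element of \(V^\alpha G\) involve only terms \(t^{\alpha'}(\log t)^l\) with \(\alpha' \geq \alpha\).

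\begin{example} \label{ex:hyp}
Any smoothing of a hypersurface can be written as \(X = \{g(z, y) = 0\} \subseteq \CC^{n+1} \times \CC\), with \(f = y\). Then \(\Gr^OK\) is the Koszul complex of \(\xi_0 + \xi_1\partial_yg\) and the \(\xi_1\partial_{z_i}g\). Eliminating \(\xi_0\), we see that \(\Gr_k^OK\) is quasi-isomorphic to the part in degrees \(\geq -k\) of the Koszul complex of the \(\Omod_X\)-regular sequence \(\partial_{z_0}g, \dots, \partial_{z_n}g\). So \(H^{-1}(\Gr_k^OK) = 0\) for all \(k \geq 2\), and
\begin{equation} \label{eq:hyp}
\Gr_k^OG \simeq \Omod_X/(\partial_{z_0}g, \dots, \partial_{z_n}g) \simeq \Sym^k T^1_f \qquad \textnormal{for all } k \geq 1.
\end{equation}

Take \(g = z_0^2 + z_1^2 + z_2^2 - y^2\). The period of \(\dd z \wedge \dd y\) over the vanishing sphere is a nonzero multiple of \((u + t^2)^{1/2}\). So the period map identifies \(H''\), which is free of rank one \cite{Gre75}, with \(t\,\CC\{t\}\). It sends \(\dd z \wedge \dd y \otimes \delta_k\) to a nonzero multiple of \(t^{1-2k}\). Since \(\dim \Gr_k^OG = 2\) by \eqref{eq:hyp}, we conclude that
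\[
G \simeq \CC\{t\}[t^{-1}], \qquad O_kG = t^{1-2k}\,\CC\{t\}.
\]
Here \(H''\) generates only the proper submodule \(\CC\{t\}\), and \(O_\bullet\) is not a good filtration. Theorem~\ref{thm:main} gives \(F_0G = t\,\CC\{t\}\) and \(F_kG = t^{-k}\,\CC\{t\}\) for \(k \geq 1\). \qed
\end{example}

\begin{example} \label{ex:quadrics}
In \(\CC^{n+2}\), let \(g = \sum z_i^2\) and \(f = \sum a_iz_i^2\), with distinct \(a_i\). This is a \(\mu\)-minimal smoothing with \(\mu(Z,x) = 2n + 3\). The monodromy is induced by the free involution \(z \mapsto -z\). By the Lefschetz formula, its eigenvalue \((-1)^n\) has multiplicity \(n + 1\).

The Euler relation shows that the classes of \(\dd z \otimes \delta_i\partial_t^{k-i}\), \(0 \leq i \leq k\), are killed by \(t\partial_t - \alpha\), with \(\alpha = n/2 - 1 - k\). The kernel of this operator embeds in \(\Gr_V^\alpha G\), which has dimension \(n + 1\) by \eqref{eq:dimension}. So for \(k = n + 1\) these \(n + 2\) classes are linearly dependent. Their symbols, however, minimally generate \(\Sym^{n+1}T^1_f\). Hence the surjection \(\omega_X \otimes \Sym^{n+1}T^1_f \to \Gr_{n+1}^OG\) is not injective. \qed
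\end{example}

\subsection{Growth of the order filtration} \label{sec:growth}

Let \(\Psi : (\CC^{n+r}, 0) \to (\CC^r, 0)\) be the semiuniversal deformation of \((Z,x)\), and let \(h\) be the equation of its discriminant \(\Delta\), of multiplicity \(e\). The smoothing is induced by an arc \(\kappa\). So we may take \(U = \CC^{n+r} \times \CC\), \(g = \Psi(z) - \kappa(y)\) and \(f = y\). The discriminant of \(\Phi\) is then given by \(h(u + \kappa(t))\). The L\^e-Greuel formula reads
\[
\nu := \ord_t h(\kappa(t)) = \mu(X,x) + \mu(Z,x).
\]
One has \(\nu \geq e\), with equality for a general line. So \(f\) is \(\mu\)-minimal if and only if \(\nu = e\). Define
\[
\rho = \max_{\beta \neq 0} \frac{\nu - \ord_t (\partial^\beta h)(\kappa(t))}{|\beta|} = \frac{a}{b},
\]
with \(a, b\) positive integers. A suitable \(\beta\) with \(|\beta| = e\) shows that \(\rho \geq \nu/e \geq 1\). Also \(\ord_t (\partial^\beta h)(\kappa(t)) \geq e - |\beta|\). Hence \(\rho = 1\) if and only if \(f\) is \(\mu\)-minimal.

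By Taylor's formula,
\begin{equation} \label{eq:rescaling}
h(s^av + \kappa(s^b)) = s^{b\nu}h_1(v, s),
\end{equation}
where \(h_1\) is holomorphic near \(\CC^r \times \{0\}\), and \(h_1(v, 0)\) is a nonconstant polynomial that does not vanish at \(v = 0\). Fix an open polydisc \(Q \subset \CC^r\) centered at \(0\) and containing a zero of this polynomial. By Hurwitz's theorem, \(h_1(\,\cdot\,, s)\) has a zero in \(Q\) for all small \(s\), and it has none in a fixed neighborhood of \(0\). So the distance from \(\kappa(t)\) to \(\Delta\) is comparable to \(|t|^\rho\), as in the introduction.

\begin{lemma} \label{lemma:upper}
There is a constant \(C\) such that \(O_kG \subseteq V^{-\rho k - C}G\) for all \(k \geq 0\).
\end{lemma}
\begin{proof}
Make \(A' = \CC\{v, s\}\) an \(A\)-algebra by \(u = s^av\), \(t = s^b\). The Noetherian ring \(\Dmod' = A'\langle\partial_{v_1}, \dots, \partial_{v_r}\rangle\), in which \(s\) is central, acts on \(G' = A' \otimes_A G_\Phi\) by the chain rule. Thus
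\[
\partial_v^\beta(1 \otimes \eta) = s^{a|\beta|} \otimes \partial_u^\beta\eta.
\]
Let \(L = \Dmod'(1 \otimes H_\Phi)\), a finitely generated \(\Dmod'\)-module. We claim that \(L\) is finite over \(A'\).

By \eqref{eq:rescaling}, \(G'[s^{-1}]\) is a regular meromorphic connection with poles only along \(s = 0\). It is the increasing union of logarithmic lattices \cite{Del70}, which are finite over \(A'\) and stable under \(\Dmod'\). So the image of \(L\) in \(G'[s^{-1}]\) is finite over \(A'\).

The kernel of \(L \to G'[s^{-1}]\) is finitely generated over \(\Dmod'\), so a single power of \(s\) kills it. It is therefore enough to see that the kernel of \(s\) on \(G'\) is finite over \(A'\). By flatness and \eqref{eq:basechange}, this kernel is a quotient of
\[
H^{-1}\big((A'/sA') \otimes_A K_\Phi\big) = \CC\{v\} \otimes_\CC H^{-1}\DR H^{r+1}_{(g,f)}(R).
\]
The last factor has finite dimension, by Kashiwara's constructibility theorem. This proves the claim.

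The image of \(L\) in \(G'/(v)G' = \CC\{s\} \otimes_{\CC\{t\}} G\) is now contained in \(\CC\{s\} \otimes V^{-C}G\) for some \(C \geq 1\). Hence \(t^{\lceil\rho|\beta|\rceil}[\partial_u^\beta\eta] \in V^{-C}G\) for all \(\beta\) and all \(\eta \in \Omega^d\). Since \(t\) is injective on \(\Gr_V^\alpha G\) for \(\alpha < -1\), we get \([\partial_u^\beta\eta] \in V^{-\rho|\beta| - C - 1}G\). Applying \(\partial_t^j\) and using \(\rho \geq 1\) finishes the proof.
\end{proof}

\begin{lemma} \label{lemma:lower}
If \(O_kG \subseteq V^{-\sigma k - C}G\) for all \(k \geq 0\), then \(\sigma \geq \rho\).
\end{lemma}
\begin{proof}
Assume that \(\sigma < \rho\), and put \(\theta = b(\rho - \sigma) > 0\). By regularity and \eqref{eq:rescaling}, any period is a finite sum
\[
I_\eta(s^av, s^b) = \sum_{\alpha, l} c_{\alpha,l}(v, s)\, s^\alpha (\log s)^l.
\]
Here the \(\alpha\) are distinct modulo \(\mathbb{Z}\), and the \(c_{\alpha,l}\) are holomorphic and bounded by some \(N\) on a polydisc of radius \(\epsilon\). Expand one of them as \(\sum_\beta c_\beta(s)v^\beta\). At \(v = 0\), the derivative \(\partial_v^\beta\) of the left-hand side is \(s^{a|\beta|}\) times a period of an element of \(O_{|\beta|}G\). The hypothesis gives \(\ord_s c_\beta \geq \theta|\beta| - C'\), with \(C'\) independent of \(\beta\). By Cauchy's inequalities and the Schwarz lemma,
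\[
|c_\beta(s)| \leq N\epsilon^{-|\beta|}\,(|s|/\epsilon)^{\theta|\beta| - C'}.
\]
So the series converges on all of \(Q\) when \(s \neq 0\) is small enough.

Apply this to finitely many generators \(\eta\) and to a basis of cycles. For a small disc \(D \subset \CC^*\) close to \(0\), all these periods extend to single-valued holomorphic functions on \(Q \times D\). Since the forms span the cohomology of the fibers, the monodromy on \((Q \times D) \setminus \{h_1 = 0\}\) is trivial. The map \((v, s) \mapsto s^av + \kappa(s^b)\) is a submersion on \(Q \times D\), and its image meets \(\Delta\). Hence the Picard-Lefschetz transformation at a general point of \(\Delta\) is trivial.

These transformations are all conjugate and generate the monodromy group of \(\Psi\). The vanishing cycles generate \(H_n(X_t)\) and form one orbit up to sign, see \cite[Ch.~7]{Loo84}. It follows that \(\mu(Z,x) \leq 1\). Then \(\tau(Z,x) = 1\) by \cite{LS85}, so \((Z,x)\) is an ordinary double point.

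In this case \(g = \sum z_i^2 - \kappa(y)\) and \(\rho = \ord\kappa\). By \eqref{eq:hyp}, \(\dim O_kG/O_0G = \rho k\). On the other hand, \(\dim V^\alpha G/V^{\alpha+1}G = 1\) by \eqref{eq:dimension}, and \(V^{-1}G \subseteq O_nG\). So the hypothesis bounds \(\rho k\) by \(\max(\sigma, 0)k\) plus a constant. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The first assertion is the content of Lemmas~\ref{lemma:upper} and \ref{lemma:lower}. For \(C \geq 1\), the lattices \(V^{-k-C}G\), \(k \geq 0\), form a good filtration, and any good filtration is contained in one of these. Conversely, a compatible filtration contained in a good one is good, because the Rees ring of \(\CC\{t\}\langle\partial_t\rangle\) is Noetherian. So \(O_\bullet\) is good if and only if \(\rho = 1\), that is, if and only if \(f\) is \(\mu\)-minimal.
\end{proof}

\begin{remark}
By Lemma~\ref{lemma:upper}, \(\dim O_kG/O_0G\) grows at most linearly. If \(Z\) is not a hypersurface, then \(T^1_f\) needs at least two generators and \(\dim \Sym^kT^1_f > k\). In view of \eqref{eq:hyp}, the first isomorphism of Theorem~\ref{thm:order} holds for all \(k \geq 1\) if and only if \(Z\) is a hypersurface.
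\end{remark}

\subsection{\texorpdfstring{\(b\)}{b}-functions} \label{sec:bfunc}

In this section \(s = -\partial_tt\), and we identify \(\delta f^s\) with \(\delta \in B\). Let \(J \subseteq R\) be the ideal of maximal minors of the Jacobian matrix of \((g, f)\). Torrelli's polynomial \(\widehat{b}_{\delta,f}(s)\) is the minimal polynomial of \(s\) on
\[
L = \Dmod[s]\delta \,/\, \Dmod[s](J, f)\delta,
\]
see \cite{Tor09} and \cite[\S 15]{Bla25}. The first step of the proof below follows \cite{Mal75, Bla25}.

\begin{proof}[Proof of Proposition~\ref{prop:bfunction}]
The module \(B/\Dmod[s](J, f)\delta\) is supported at \(x\). By Kashiwara's equivalence, \(H^0\DR(\Dmod[s]\delta)\) embeds in \(G\), with image \(\widetilde{H}''\), and \(\widehat{b}_{\delta,f}\) is the minimal polynomial of \(s\) on
\[
H^0\DR L = \widetilde{H}''/(t\widetilde{H}'' + \CC[s]H').
\]
Here \(H' \subseteq G\) is the image of \(J\omega_X = \dd f \wedge \Omega^n \wedge c_X\). Since \(t\widetilde{H}''\) is stable under \(s\), it remains to show that \(H' \subseteq t\widetilde{H}''\).

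Let \(w = [\dd f \wedge \eta \wedge c_X]\). Then \(\partial_tw = [\dd\eta \wedge c_X] \in H''\), so \(t\partial_tw \in t\widetilde{H}''\). By \eqref{eq:kahler}, \(w\) lies in \(V^{>-1}G\). This module is torsion-free, so its \(V\)-filtration is detected by periods. Up to sign, the periods of \(w\) are \(\int_{\gamma(t)}\eta\), and they tend to zero by the argument of \cite[4.5]{Mal74}. Namely, for small \(t_0 > 0\), the cycle \(\gamma(t_0)\) bounds a semianalytic chain \(\Gamma\) in the contractible set \(f^{-1}([0, t_0])\). By Stokes' formula, \(\int_{\gamma(t)}\eta\) is the integral of \(\dd\eta\) over \(\Gamma \cap f^{-1}([0, t])\). This tends to the integral over \(\Gamma \cap Z\), which vanishes because \(\dd\eta\) is a holomorphic \((n+1)\)-form and \(\dim Z = n\). Therefore \(w \in V^{>0}G\).

Since \(V^0G \subseteq O_nG\), Lemma~\ref{lemma:finite} gives \(V^NG = t^NV^0G \subseteq tH''\) for a large integer \(N\). There is a polynomial \(p\) with positive roots such that \(p(t\partial_t)w \in V^NG \subseteq t\widetilde{H}''\). As \(t\partial_tw \in t\widetilde{H}''\) and \(p(0) \neq 0\), we conclude that \(w \in t\widetilde{H}''\).
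\end{proof}

\end{document}
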